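\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\mS}{\mathbb S}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title[Surface area measures and a Bezout type inequality]{Surface area measures and a short proof that a Bezout type inequality characterizes simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saroglou, Soprunov, and Zvavitch proved that a convex body $K\subset\R^n$, $n\geq 3$, satisfies
$$V(L_1,\dots,L_{n-1},K)V_n(K)\leq V(L_1,K[n-1])V(L_2,\dots,L_{n-1},K,K)$$
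for all convex bodies $L_1,\dots,L_{n-1}$ exactly when it is a simplex. We give a short proof, in which the surface area measure of $K$ is perturbed instead of its support function. One first variation and a dimension count show that this measure is carried by at most $n+1$ points. Only two of the bodies $L_i$ need to vary, so the argument also reproves the Soprunov--Zvavitch conjecture, recently settled by Langharst and Wang.
\end{abstract}

\maketitle

\section{Introduction}

The Bernstein--Kushnirenko--Khovanskii theorem counts the solutions of a generic polynomial system by a mixed volume of Newton polytopes \cite{Be}. Bezout's bound on the degree of an intersection thereby becomes a statement in convex geometry, with the simplex playing the part of a linear equation. This point of view, due to Soprunov and Zvavitch \cite{SZ}, leads to the inequality
\begin{equation}\label{e:B}
V(L_1,\dots,L_n)V_n(K)\leq V(L_1,K[n-1])V(L_2,\dots,L_n,K),
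\end{equation}
valid for an $n$-simplex $K$ and arbitrary convex bodies $L_1,\dots,L_n$ in $\R^n$. In this formula $V_n$ is the volume, $V$ is the mixed volume, and $K[m]$ stands for $m$ copies of $K$. Saroglou, Soprunov, and Zvavitch \cite[Theorem 1.1]{SSZ2} showed that the case $L_n=K$ already singles out simplices. Our purpose is to give a short proof of their theorem.

\begin{Th}\label{T:main}
Let $n\geq 3$. A convex body $K\subset\R^n$ is an $n$-simplex if and only if
\begin{equation}\label{e:main}
V(L_1,\dots,L_{n-1},K)V_n(K)\leq V(L_1,K[n-1])V(L_2,\dots,L_{n-1},K,K)
\end{equation}
for all convex bodies $L_1,\dots,L_{n-1}$ in $\R^n$.
\end{Th}

The assumption $n\geq3$ is implicit in \cite{SSZ2}: for $n=2$ the two sides of \eqref{e:main} are identical. We prove the ``only if'' part of the characterization, namely that no other body satisfies \eqref{e:main}, in the following stronger form. It also shows that \eqref{e:B} characterizes triangles in the plane.

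\begin{Th}\label{T:two}
Let $n\geq 2$ and let $K\subset\R^n$ be a convex body such that
\begin{equation}\label{e:two}
V(L,M,K[n-2])V_n(K)\leq V(L,K[n-1])V(M,K[n-1])
\end{equation}
for all convex bodies $L,M$ in $\R^n$. Then $K$ is an $n$-simplex.
\end{Th}

Theorem \ref{T:two} was conjectured in \cite{SZ} and proved there for $n=2$. It was established for polytopes in \cite{SSZ1} and for $n=3$ in \cite{SSZ2}; see also \cite{Sz}. The proof of Theorem \ref{T:main} in \cite{SSZ2} rests on a differentiability theorem for support functions of Wulff shapes. It distinguishes three types of bodies, and refers to \cite{SSZ1} for one of them.

The closest work to ours is that of Langharst and Wang \cite{LW}, who gave two proofs of Theorem \ref{T:two} in all dimensions. Each has two stages. First, $V_n(K)$ is written as an integral over a family of bodies inside $K$, and \eqref{e:two} forces equality in an estimate of this integral. The outcome is a formula for the longest chords of $K$ in one proof, and for its relative inradii in the other. Then the formula is shown to characterize simplices. For chords, this is reduced to the characterization of simplices by Rogers and Shephard \cite{RS}. For inradii, where the first stage uses inner parallel bodies and Aleksandrov's variational formula, one shows that $K$ is a polytope and then treats polytopes separately.

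Our method is as follows. Let $V_n(K)=1$. By the Aleksandrov--Fenchel inequality, \eqref{e:two} implies
\begin{equation}\label{e:key}
V(L,M[n-1])\leq V(L,K[n-1])\,V(M,K[n-1])^{n-1},
\end{equation}
with equality at $M=K$. The left-hand side is linear in the surface area measure $S_M$, so we take for $M$ a body with $S_M=(1+tf)S_K$. If $f$ is orthogonal to the support function $h_K$ and to the linear functions, the right-hand side does not increase to first order in $t$. It follows that on the support of $S_K$ every support function is a combination of these $n+1$ functions. Hence the support has at most $n+1$ points, and $K$ is a simplex.

There is no division into cases, no analysis of equality in a geometric inequality, and no appeal to another characterization of simplices. Beyond the basic properties of mixed volumes, we use three textbook results: Minkowski's first inequality, the Aleksandrov--Fenchel inequality, and Minkowski's existence theorem. The last of these takes over the role of the Wulff shapes and inner parallel bodies in the earlier proofs.

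Several ingredients come from earlier work. Treating the Bezout inequality as an extremal problem is the idea of \cite{SSZ1, SSZ2}, and the proof that simplices satisfy \eqref{e:B} is the one in \cite{SSZ2}. The passage from \eqref{e:two} to \eqref{e:key} appears, for inner parallel bodies $M$, in \cite[Section 4]{LW}. The perturbation itself is a classical construction, see Remark \ref{R:Blaschke}. What we add is its application to \eqref{e:key}.

\section{Preliminaries}\label{S:prelim}

Throughout, $n\geq 2$, and a \emph{convex body} is a compact convex subset of $\R^n$ with non-empty interior. The \emph{support function} of $K$ is $h_K(u)=\max_{x\in K}\la x,u\ra$, for $u$ in the unit sphere $\mS^{n-1}$. We denote the \emph{surface area measure} of $K$ by $S_K$ and its support by $\supp(S_K)$. The facts quoted in this section can be found in Schneider's book \cite{Sch}.

The mixed volume of convex bodies is positive and symmetric, and $V(K[n])=V_n(K)$. In each argument it is monotone, translation invariant, and homogeneous of degree one. Moreover \cite[Section 5.1]{Sch},
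\begin{equation}\label{e:int}
V(L,K[n-1])=\frac1n\int_{\mS^{n-1}}h_L\,dS_K.
\end{equation}
Minkowski's first inequality \cite[Theorem 7.2.1]{Sch} states that
\begin{equation}\label{e:Mink}
V(L,K[n-1])\geq V_n(L)^{1/n}V_n(K)^{(n-1)/n},
\end{equation}
and the Aleksandrov--Fenchel inequality \cite[Theorem 7.3.1]{Sch} states that
\begin{equation}\label{e:AF}
V(K_1,K_2,K_3,\dots,K_n)^2\geq V(K_1,K_1,K_3,\dots,K_n)V(K_2,K_2,K_3,\dots,K_n).
\end{equation}
Surface area measures are described by Minkowski's existence theorem \cite[Theorem 8.2.2]{Sch}, whose two conditions are easily seen to be necessary.

\begin{Th}[Minkowski]\label{T:Mink}
A finite positive Borel measure $\mu$ on $\mS^{n-1}$ is the surface area measure of a convex body if and only if $\int_{\mS^{n-1}}u\,d\mu(u)=0$ and $\mu$ is not concentrated on a great subsphere.
\end{Th}

We also recall the following standard fact, with its proof.

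\begin{Lemma}\label{L:supp}
Every convex body $K$ is the intersection of the half-spaces $\{x:\la x,u\ra\leq h_K(u)\}$ with $u\in\supp(S_K)$.
\end{Lemma}

\begin{proof}
Let $x$ lie in all these half-spaces and put $L=\conv(K\cup\{x\})$. Then $h_L=h_K$ on $\supp(S_K)$, so $V(L,K[n-1])=V_n(K)$ by \eqref{e:int}. Now \eqref{e:Mink} gives $V_n(L)\leq V_n(K)$. As $L\supseteq K$, we get $L=K$ and $x\in K$.
\end{proof}

\section{Perturbation of the surface area measure}\label{S:perturb}

Fix a convex body $K$ with $V_n(K)=1$, and consider the following space of functions on $\mS^{n-1}$:
$$E=\{c\,h_K+\la x,\cdot\ra\ :\ c\in\R,\ x\in\R^n\},\qquad \dim E\leq n+1.$$

\begin{Def}\label{D:perturb}
Let $f$ be a continuous function on $\mS^{n-1}$ that is orthogonal to $E$ in $L^2(S_K)$. Choose $\delta>0$ with $\delta\max|f|\leq 1$. For $|t|<\delta$, the \emph{perturbation} $K_t$ is a convex body with
$$dS_{K_t}=(1+tf)\,dS_K.$$
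For $t=0$ we take $K_0=K$.
\end{Def}

Such a body exists by Theorem \ref{T:Mink}. Indeed, the density $1+tf$ is positive, so the new measure has the same null sets as $S_K$. Its barycenter is the origin because $f$ is orthogonal to the linear functions. By \eqref{e:int}, for every convex body $L$,
\begin{equation}\label{e:affine}
V(L,K_t[n-1])=V(L,K[n-1])+\frac tn\int_{\mS^{n-1}}h_Lf\,dS_K
\end{equation}
is an affine function of $t$. For $L=K$ it is identically $1$, because $f$ is orthogonal to $h_K$. The next proposition bounds the mixed volume in which $K$ and $K_t$ have exchanged places.

\begin{Prop}\label{P:first}
$V(K_t,K[n-1])\leq 1+o(t)$ as $t\to0^+$.
\end{Prop}

\begin{proof}
Put $v(t)=V_n(K_t)^{(n-1)/n}$. By \eqref{e:Mink},
$$v(t)=\min_L\frac{V(L,K_t[n-1])}{V_n(L)^{1/n}},$$
where the minimum is over all convex bodies and is attained at $L=K_t$. As a minimum of affine functions, $v$ is concave on $(-\delta,\delta)$. The choice $L=K$ gives $v(t)\leq 1=v(0)$, so $V_n(K_t)\leq1$.

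Let $0<t<\delta/2$. Evaluating the affine function $s\mapsto V(K_t,K_s[n-1])$ at $s=0,t,2t$ and applying \eqref{e:Mink}, we obtain
\begin{align*}
0<V(K_t,K[n-1])&=2V_n(K_t)-V(K_t,K_{2t}[n-1])\\
&\leq V_n(K_t)^{1/n}\big(2v(t)-v(2t)\big)\leq 2v(t)-v(2t).
\end{align*}
The concave function $v$ has a finite right derivative $a$ at $0$. Therefore
$$2v(t)-v(2t)=2(1+at)-(1+2at)+o(t)=1+o(t).\qedhere$$
\end{proof}

\begin{Rem}\label{R:Blaschke}
The relation $2S_K=S_{K_t}+S_{K_{-t}}$ is a decomposition with respect to Blaschke addition, and the concavity of $v$ is the Kneser--S\"uss inequality, with its usual proof; see \cite[Section 8.2]{Sch}. It is well known that all bodies other than simplices have non-trivial Blaschke decompositions; see \cite{FG} for polytopes and \cite{BFL} for uses in extremal problems. In the plane, Blaschke addition is Minkowski addition. So the proof below may be seen as an extension of the planar argument in \cite{SZ}, where it is shown that Minkowski decomposable bodies violate \eqref{e:two}.
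\end{Rem}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

\subsection{Simplices satisfy the inequality}
Let $K$ be an $n$-simplex. Then $\supp(S_K)$ consists of its $n+1$ outer facet normals. The supporting half-spaces of $L_1$ with these normals cut out a simplex homothetic to $K$. Translating and dilating $L_1$ multiplies both sides of \eqref{e:B} by the same positive factor, so we may assume that this simplex is $K$. Then $L_1\subseteq K$, and $V(L_1,K[n-1])=V_n(K)$ by \eqref{e:int}. Thus \eqref{e:B} reduces to $V(L_1,L_2,\dots,L_n)\leq V(K,L_2,\dots,L_n)$, which holds by monotonicity. Taking $L_n=K$ gives \eqref{e:main}.

\subsection{No other body does}
For $n\geq3$, the choice $L_1=L$, $L_2=M$, and $L_i=K$ for $3\leq i\leq n-1$ turns \eqref{e:main} into \eqref{e:two}. It therefore remains to prove Theorem \ref{T:two}.

\begin{proof}[Proof of Theorem \ref{T:two}]
Both sides of \eqref{e:two} are homogeneous of degree $2n-2$ in $K$, so we may assume $V_n(K)=1$.

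We first check \eqref{e:key}. For convex bodies $L,M$ put $a_j=V(L,M[j],K[n-1-j])$, $0\leq j\leq n-1$. By \eqref{e:AF} the ratios $a_{j+1}/a_j$ are non-increasing, and by \eqref{e:two} the first of them is at most $V(M,K[n-1])$. Hence $a_{n-1}\leq a_0V(M,K[n-1])^{n-1}$, which is \eqref{e:key}.

Now let $L$ be any convex body. By orthogonal projection in $L^2(S_K)$, write $h_L=g+f$ with $g\in E$ and $f$ orthogonal to $E$. The function $f=h_L-g$ is continuous, so it defines a perturbation $K_t$. Also $\int h_Lf\,dS_K=\int f^2\,dS_K$. Using \eqref{e:affine}, then \eqref{e:key} with $M=K_t$, and then Proposition \ref{P:first}, we get
$$\frac tn\int_{\mS^{n-1}}f^2\,dS_K\leq V(L,K[n-1])\Big(V(K_t,K[n-1])^{n-1}-1\Big)\leq o(t)$$
as $t\to0^+$. So $f$ vanishes on $\supp(S_K)$. In other words, the support function of every convex body agrees on $\supp(S_K)$ with an element of $E$.

Let $u_1,\dots,u_m$ be distinct points of $\supp(S_K)$, and let $B$ be the Euclidean unit ball. For small $\e>0$, the support function of $\conv(B\cup\{(1+\e)u_i\})$ exceeds $h_B$ by $\e$ at $u_i$ and equals $h_B$ at every other $u_j$. Consequently the evaluation map $E\to\R^m$, $g\mapsto(g(u_1),\dots,g(u_m))$, is onto, and $m\leq\dim E\leq n+1$. By Lemma \ref{L:supp}, the convex body $K$ is an intersection of at most $n+1$ half-spaces, so it is an $n$-simplex.
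\end{proof}

\end{document}
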